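\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\title{Poles of local zeta functions and oscillating
integrals by averaging over dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the explicit formula and the vanishing
theorems of Okada and Takeuchi for the Laurent coefficients of real
local zeta functions. The toric resolution of singularities is
replaced by an average over coordinatewise dilations. The same
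argument gives their results on oscillating integrals.
\end{abstract}

\section{Introduction}\label{sec:1}

Local zeta functions record the singularities of a function in their
poles. For a real analytic function $f:U\to\RR$ on an open
neighborhood of $0\in\RR^n$ with $f(0)=0$, and for
$\varphi\in C_0^\infty(U)$, they are defined by
\begin{equation}
Z_f(\varphi)(\lambda)=\int |f(x)|^\lambda\varphi(x)\,dx
\qquad(\Re\lambda>0)
\end{equation}
and meromorphic continuation. When $f$ is non-degenerate, Varchenko
\cite{V} read off the possible poles from the Newton polyhedron.
Denef, Nicaise and Sargos \cite{DNS} expressed the leading coefficient
by principal value integrals. Okada and Takeuchi \cite{OT} treated all
the candidate poles. They found a formula for the coefficient of order
$n$ and two vanishing theorems, one of which extends a result of
Jacobs \cite{J}. The purpose of this note is to give a simpler proof
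of their theorems.

Let $f=\sum p_\alpha x^\alpha$ be the Taylor series at $0$. Let
$\Gamma_+(f)$ be the convex hull of the sets $\alpha+\RR_+^n$ with
$p_\alpha\ne0$, where $\RR_+$ and $\ZZ_+$ contain $0$. Put
$T=(\RR\setminus\{0\})^n$. We keep the three hypotheses of \cite{OT}.
\begin{itemize}
\item The singularity is isolated: $\nabla f\neq0$ at the zeros of $f$
in $U\setminus\{0\}$.
\item $f$ is convenient: $\Gamma_+(f)$ meets every coordinate axis.
\item $f$ is non-degenerate: for each compact face $\gamma$ of
$\Gamma_+(f)$, the polynomial
$f_\gamma=\sum_{\alpha\in\gamma}p_\alpha x^\alpha$ and its gradient
have no common zero in $T$.
\end{itemize}

For $a\in\RR_+^n$ put $|a|=a_1+\dots+a_n$ and
$l(a)=\min_{\alpha\in\Gamma_+(f)}\langle a,\alpha\rangle$. Fix any
smooth subdivision $\Sigma$ of the dual fan of $\Gamma_+(f)$. Thus
$\Sigma$ is a finite fan with support $\RR_+^n$, each cone
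$\sigma\in\Sigma$ is generated by a part
$a^1(\sigma),\dots,a^k(\sigma)$ of a basis of $\ZZ^n$, and $l$ is
linear on $\sigma$. We write $\Sigma^{(k)}$ for the set of cones of
dimension $k$. The candidate poles $-\lambda_1>-\lambda_2>\cdots$ are
the negative integers and the numbers $-(|a|+m)/l(a)$, where
$m\in\ZZ_+$ and $a$ is one of the $a^i(\sigma)$ with $l(a)>0$.

\begin{definition}
Put $\nu(\sigma)_i=\lambda_j\,l(a^i(\sigma))-|a^i(\sigma)|$. For
$k\ge1$, let $\Sigma_j^{(k)}$ consist of the cones
$\sigma\in\Sigma^{(k)}$ with $\nu(\sigma)\in\ZZ_+^k$. For such a cone
and $\alpha\in\ZZ_+^n$ put
$\mu(\sigma,\alpha)_i=\nu(\sigma)_i-\langle a^i(\sigma),\alpha\rangle$
and
\begin{equation}
\Delta_{j,k}^\sigma=\{\alpha\in\ZZ_+^n\mid
\mu(\sigma,\alpha)\in\ZZ_+^k\},\qquad
\Delta_{j,k}=\bigcup_{\sigma\in\Sigma_j^{(k)}}\Delta_{j,k}^\sigma .
\end{equation}
\end{definition}

These sets are finite. Indeed $\nu(\sigma)_i\ge0$ forces
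$l(a^i(\sigma))>0$, and then all entries of $a^i(\sigma)$ are positive
because $f$ is convenient.

Let $a_{j,p}(\varphi)$ be the coefficient of
$(\lambda+\lambda_j)^{-p}$ in the Laurent series of $Z_f(\varphi)$ at
$-\lambda_j$, and let $c_\alpha=\partial^\alpha\varphi(0)/\alpha!$. Put
$e_j=1$ if $\lambda_j$ is an odd integer and $e_j=0$ otherwise.

\begin{theorem}\label{VT}
Let $k\ge1$. Suppose that each $\tau\in\Sigma_j^{(k)}$ satisfies at
least one of the following conditions:
\begin{itemize}
\item[\rm(A)] some $\nu(\tau)_i$ is odd;
\item[\rm(B)] $c_\alpha=0$ for all $\alpha\in\Delta_{j,k}^\tau$.
\end{itemize}
Then $a_{j,p}(\varphi)=0$ for all $p\ge k+e_j$.
\end{theorem}

Theorems 3.6 and 3.8 of \cite{OT} are the cases where all cones
satisfy (A), respectively (B). The usual bound on the order of the
pole is the case $\Sigma_j^{(k)}=\emptyset$.

For $\sigma\in\Sigma^{(n)}$ define a monomial map $\pi_\sigma$ and a
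germ $f_\sigma$ at $0\in\RR^n$ by
\begin{equation}
\pi_\sigma(y)_q=\prod_{i=1}^n y_i^{a^i(\sigma)_q}\quad(1\le q\le n),
\qquad
f(\pi_\sigma(y))=f_\sigma(y)\prod_{i=1}^n y_i^{l(a^i(\sigma))}.
\end{equation}
The germ $f_\sigma$ is analytic and $f_\sigma(0)=p_v\neq0$, where $v$
is the vertex of $\Gamma_+(f)$ with $l=\langle\cdot,v\rangle$ on
$\sigma$. The main formula \cite[Theorems 1.5 and 4.2]{OT} reads as
follows.

\begin{theorem}\label{EF}
If $\lambda_j$ is not an odd integer, then
\begin{equation}
a_{j,n}(\varphi)=\sum_{\sigma\in\Sigma_j^{(n)}}
R_\sigma(\varphi)\prod_{i=1}^n\bigl(1+(-1)^{\nu(\sigma)_i}\bigr),
\end{equation}
where
\begin{equation}
R_\sigma(\varphi)=\frac{1}{\prod_{i=1}^n l(a^i(\sigma))}
\sum_{\alpha\in\Delta_{j,n}^\sigma}
\frac{\partial_y^{\mu(\sigma,\alpha)}|f_\sigma|^{-\lambda_j}(0)}
{\mu(\sigma,\alpha)!}\cdot
\frac{\partial_x^\alpha\varphi(0)}{\alpha!}.
\end{equation}
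\end{theorem}

The proof in \cite{OT} pulls the integral back to the toric variety of
$\Sigma$. It uses the properness of the toric morphism, the normal
crossing theorem, a partition of unity on the variety, and local
coordinates straightening $\{f_\sigma=0\}$. The Laurent coefficients
are then written out stratum by stratum, with different expressions
according to the position of this hypersurface.

We need none of these steps. Instead of $x=\pi_\sigma(y)$ we substitute
$x=\pi_\sigma(y)u$, with the coordinatewise product, and average over
$u$ against an even bump function on $T$. Non-degeneracy says that the
resulting phase has no critical point in $u$, so integration by parts
in $u$ takes care of the zeros of $f$. Each cone then contributes the
integral over a cube of a monomial times a function which is
\emph{smooth and even} in every $y_i$. Both theorems are read off from
the Taylor expansion of this function. The meromorphic continuation is
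obtained on the way, and no result of \cite{OT} or \cite{V} is assumed.

Several ingredients come from earlier work. The monomial maps are
Varchenko's. Our average is a real counterpart of the splitting of
$p$-adic coordinates into powers of $p$ and units, as used by Denef and
Hoornaert \cite{DH}. It is also a continuous form of dyadic
decomposition, by which Gilula \cite{G} obtained Varchenko's estimate
and an asymptotic expansion without resolving singularities. For the
location of the poles, the use of simplicial fans in place of smooth
ones appears in \cite{DS} and \cite{AGL}. The two lemmas of Section
\ref{sec:2} are classical regularizations in the manner of \cite{GS},
and the second plays the role of \cite[Section 2]{OT}. What we have not
found in the literature is the identity \eqref{main} and the derivation
of the above theorems from it.

We also treat the functions
$Z_f^\pm(\varphi)(\lambda)=\int f_\pm^\lambda\varphi\,dx$, where
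$s_\pm^\lambda$ is $|s|^\lambda$ for $\pm s>0$ and $0$ otherwise. Their
Laurent coefficients are denoted by $a_{j,p}^\pm(\varphi)$. Oscillating
integrals are treated in Section \ref{sec:5}.

\section{Meromorphic continuations of two elementary integrals}
\label{sec:2}

Put $Y=[-1,1]^n$. A holomorphic family is a $C^\infty$ function
$G(\lambda,y)$, with $y\in Y$, which is holomorphic in $\lambda$. A
meromorphic family is one which, near each $\lambda_0$, becomes a
holomorphic family after multiplication by some
$(\lambda-\lambda_0)^e$. We then say that its pole at $\lambda_0$ has
order at most $e$.

\begin{lemma}\label{L1}
Let $W\subset\RR^n$ be open and $F,\psi\in C^\infty(Y\times W)$.
Suppose that $F$ is real, $\supp\psi$ is compact, and $\nabla_uF\neq0$
on $\supp\psi$. Then
\begin{equation}
G_\psi(\lambda,y)=\int|F(y,u)|^\lambda\psi(y,u)\,du
\end{equation}
extends to a meromorphic family on $\CC$ whose poles are simple and lie
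at odd negative integers. With $F_\pm^\lambda$ in place of
$|F|^\lambda$, the same holds without the word ``odd''.
\end{lemma}

\begin{proof}
Put $D\psi=-\operatorname{div}_u(\psi\,\nabla_uF/\|\nabla_uF\|^2)$, a
smooth function supported in $\supp\psi$. Integration by parts gives
\begin{equation}\label{ibp}
\int\Phi'(F)\,\psi\,du=\int\Phi(F)\,D\psi\,du\qquad(\Phi\in C^1(\RR)).
\end{equation}
Hence, for even $m>0$ and $\Re\lambda>0$, and for each of the three
kernels,
\begin{equation}\label{shift}
(\lambda+1)\cdots(\lambda+m)\,G_\psi(\lambda,y)
=G_{D^m\psi}(\lambda+m,y).
\end{equation}
For $\Re\lambda+m>N$ the right side is of class $C^N$ and holomorphic
in $\lambda$. As $m$ and $N$ are arbitrary, this gives the
continuation, with at most simple poles at the negative integers.

For the kernel $|F|^\lambda$, the right side of \eqref{shift} tends to
$\int D^m\psi\,du$ as $\lambda\downarrow-m$, since the zeros of
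$F(y,\cdot)$ in the support form a null set. This is the integral of a
divergence, so it vanishes, and $-m$ is not a pole.
\end{proof}

\begin{lemma}\label{L2}
Let $G$ be a meromorphic family on $\Omega=\CC$ or on
$\Omega=\{\Re\lambda<0\}$. Put $z_i=l_i\lambda+d_i$ with $l_i\ge0$ and
$d_i>0$. Then
\begin{equation}
M(\lambda)=\int_{[0,1]^n}G(\lambda,y)\prod_{i=1}^n y_i^{z_i-1}\,dy
\end{equation}
extends meromorphically to $\Omega$. Suppose that the pole of $G$ at
$\lambda_0\in\Omega$ has order at most $e$, and put
$\nu_i=-l_i\lambda_0-d_i$.
\par\noindent{\rm(i)} Let $k\ge1$. Suppose that for every set $S$ of
$k$ indices $i$ with $\nu_i\in\ZZ_+$ we have
\begin{equation}\label{van}
\Bigl(\prod_{i\in S}\partial_{y_i}^{\nu_i}\Bigr)G\,
\Big|_{y_i=0\ (i\in S)}\equiv0 .
\end{equation}
Then the pole of $M$ at $\lambda_0$ has order less than $k+e$.
\par\noindent{\rm(ii)} Let $e=0$. The coefficient of
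$(\lambda-\lambda_0)^{-n}$ in $M$ is
$\partial_y^\nu G(\lambda_0,0)/(\nu!\,l_1\cdots l_n)$ if
$\nu\in\ZZ_+^n$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Taylor's formula in $y_i$ reads $G=\sum_{p=0}^m y_i^p\,P_{i,p}G$, where
$P_{i,p}G=\frac1{p!}\partial_{y_i}^pG|_{y_i=0}$ for $p<m$ and
\[
P_{i,m}G=\int_0^1\frac{(1-t)^{m-1}}{(m-1)!}\,
(\partial_{y_i}^mG)(\lambda,y_1,\dots,ty_i,\dots,y_n)\,dt .
\]
Operators with different $i$ commute. Put
$G_\beta=P_{1,\beta_1}\cdots P_{n,\beta_n}G$. This family does not
depend on $y_i$ when $\beta_i<m$, so
\begin{equation}\label{taylor}
M(\lambda)=\sum_{\beta\in\{0,\dots,m\}^n}\
\prod_{\beta_i<m}\frac1{z_i+\beta_i}
\int_{[0,1]^n}G_\beta(\lambda,y)\prod_{\beta_i=m}y_i^{z_i+m-1}\,dy .
\end{equation}
The integrals converge where all $\Re z_i>-m$, and their poles there
are no worse than those of $G$. Letting $m$ grow gives the
continuation.

Take $m>\max_i\Re\nu_i$. The factor
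$z_i+\beta_i=l_i(\lambda-\lambda_0)+\beta_i-\nu_i$ vanishes at
$\lambda_0$ only if $\beta_i=\nu_i$, and then $l_i>0$. If this happens
for $k$ or more indices, \eqref{van} gives $G_\beta=0$. This proves
(i). In (ii) only the term $\beta=\nu$ can contribute, and
$G_\nu=\partial_y^\nu G(\lambda,0)/\nu!$.
\end{proof}

\section{Averaging and the vanishing theorems}\label{sec:3}

Vectors are multiplied and divided coordinatewise, so that
$\pi_\sigma(yw)=\pi_\sigma(y)\pi_\sigma(w)$. Put
$d^\times u=du/|u_1\cdots u_n|$. When $\sigma\in\Sigma^{(n)}$ is fixed,
we abbreviate $a^i=a^i(\sigma)$, $l_i=l(a^i)$, $d_i=|a^i|$,
$\nu=\nu(\sigma)$ and $y^l=\prod y_i^{l_i}$.

Choose $\delta>0$ such that the Taylor series of $f$ converges
absolutely to $f$ on $W=(-3\delta,3\delta)^n\subset U$. Choose a smooth
function $\chi\ge0$, even in each variable and supported in
$\{u\mid\delta\le|u_i|\le2\delta\text{ for all }i\}$, such that
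$\chi\,d^\times u$ has mass $1$ on each orthant. For
$\sigma\in\Sigma^{(n)}$ put
\begin{align}
F_\sigma(y,u)&=y^{-l}f(\pi_\sigma(y)u)
=\sum_\alpha p_\alpha u^\alpha\prod_{i=1}^n
y_i^{\langle a^i,\alpha\rangle-l_i},\label{F}\\
\psi_\sigma(y,u)&=\varphi(\pi_\sigma(y)u)\,\chi(u).
\end{align}
The exponents occurring in \eqref{F} are non-negative, so $F_\sigma$ is
analytic on a neighborhood of $Y\times W$.

\begin{proposition}\label{AV}
There is an open neighborhood $V\subset(-\delta,\delta)^n$ of $0$ such
that the following holds for all $\varphi\in C_0^\infty(V)$.
\par\noindent{\rm(i)} For every $\sigma\in\Sigma^{(n)}$ we have
$\nabla_uF_\sigma\ne0$ on $\supp\psi_\sigma\subset Y\times W$.
\par\noindent{\rm(ii)} For every continuous function $\Phi$ on $\RR$,
\begin{equation}\label{avg}
\int\Phi(f)\,\varphi\,dx=\sum_{\sigma\in\Sigma^{(n)}}\int_{[0,1]^n}
\Bigl(\int\Phi(y^lF_\sigma)\,\psi_\sigma\,du\Bigr)
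\prod_{i=1}^n y_i^{d_i-1}\,dy .
\end{equation}
\end{proposition}

\begin{proof}
(i) Suppose that $\pi_\sigma(y)=0$. Put $J=\{i\mid y_i=0\}$ and
$a=\sum_{i\in J}a^i$. All entries of $a$ are positive. Hence $l(a)>0$,
and the face $\gamma$ of $\Gamma_+(f)$ on which
$\langle a,\cdot\rangle=l(a)$ is compact. Since
$l(a)=\sum_{i\in J}l_i$, the terms of \eqref{F} that survive at $y$ are
those with $\alpha\in\gamma$. Thus
\[
F_\sigma(y,u)=\tilde y^{-l}f_\gamma(\pi_\sigma(\tilde y)u),
\]
where $\tilde y\in T$ is $y$ with its zero entries replaced by $1$. By
Euler's identity $\sum a_qx_q\partial_qf_\gamma=l(a)f_\gamma$, every
critical point of $f_\gamma$ is a zero. By non-degeneracy there is
therefore none in $T$, and $\nabla_uF_\sigma(y,u)\ne0$ for $u\in T$.
It follows that the compact set
\[
\{\pi_\sigma(y)u\mid\sigma\in\Sigma^{(n)},\ y\in Y,\ u\in\supp\chi,\
\nabla_uF_\sigma(y,u)=0\}
\]
does not contain $0$. Let $V$ be its complement in
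$(-\delta,\delta)^n$.

(ii) For $x\in V\cap T$ we have
$\int_{(0,\infty)^n}\chi(x/r)\,d^\times r=1$, and the integrand
vanishes unless $r\in(0,1]^n$. Multiply by $g(x)=\Phi(f(x))\varphi(x)$,
integrate in $x$, and substitute $x=ru$. This gives
\[
\int g(x)\,dx=\int_{(0,1]^n}\int g(ru)\chi(u)\,du\,dr .
\]
Now split $(0,1]^n$, up to a null set, according to the cone
$\sigma\in\Sigma^{(n)}$ containing $-\log r$. Since
$-\log\pi_\sigma(y)=\sum(-\log y_i)a^i$, the piece belonging to
$\sigma$ is parametrized bijectively by $r=\pi_\sigma(y)$ with
$y\in(0,1]^n$. Moreover $d^\times r=d^\times y$, that is,
$dr=\prod y_i^{d_i-1}dy$.
\end{proof}

In proving the theorems on zeta functions we may assume that
$\varphi\in C_0^\infty(V)$. Indeed, write
$\varphi=\varphi_0+\varphi_1+\varphi_2$ with compact supports in the
open sets $V$, $\{\nabla f\ne0\}\setminus\{0\}$ and $\{f\neq0\}$, which
cover $U$. Then $\varphi_0=\varphi$ near $0$, and $Z_f(\varphi_2)$ is
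entire. By Lemma \ref{L1} with $F=f(u)$, the function $Z_f(\varphi_1)$
has only simple poles at odd negative integers, so it does not affect
$a_{j,p}$ for $p>e_j$. The same applies to $Z_f^\pm$, with $e_j$
replaced by $1$ whenever $\lambda_j$ is an integer.

Taking $\Phi(s)=|s|^\lambda$ in \eqref{avg}, we obtain our basic
identity
\begin{equation}\label{main}
\begin{split}
Z_f(\varphi)(\lambda)&=\sum_{\sigma\in\Sigma^{(n)}}\int_{[0,1]^n}
G_\sigma(\lambda,y)\prod_{i=1}^n y_i^{l_i\lambda+d_i-1}\,dy,\\
G_\sigma(\lambda,y)&=\int|F_\sigma(y,u)|^\lambda\psi_\sigma(y,u)\,du .
\end{split}
\end{equation}
By Lemma \ref{L1}, $G_\sigma$ is a meromorphic family whose poles are
simple and lie at odd negative integers. Lemma \ref{L2} now continues
$Z_f(\varphi)$ to $\CC$, and its part (i) with $k=1$ shows that every
pole is a candidate pole.

\begin{proof}[Proof of Theorem \ref{VT}]
We apply Lemma \ref{L2}\,(i) to each $G_\sigma$, with
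$\lambda_0=-\lambda_j$ and $e=e_j$. For $S$ as in that lemma, the
vectors $a^i$ ($i\in S$) generate a cone $\tau\in\Sigma_j^{(k)}$. By
analytic continuation it suffices to check \eqref{van} for large
$\Re\lambda$, where we may differentiate under the integral sign.

Suppose that $\tau$ satisfies (A). For $\e\in\{\pm1\}^n$, the
substitution $(y,u)\mapsto(\e y,\pi_\sigma(\e)u)$ preserves
$\pi_\sigma(y)u$, $|y^l|$ and $\chi(u)\,du$. Hence $G_\sigma$ is even
in each $y_i$, and a derivative of odd order in $y_i$ vanishes on
$y_i=0$.

Suppose that $\tau$ satisfies (B). As $\Delta_{j,k}^\tau$ is finite,
Taylor's formula writes $\varphi$ as a finite sum of smooth multiples
of monomials $x^\alpha$ with $\alpha\notin\Delta_{j,k}^\tau$. For each
of them,
$(\pi_\sigma(y)u)^\alpha=u^\alpha\prod y_i^{\langle a^i,\alpha\rangle}$
is divisible by $y_i^{\nu_i+1}$ for some $i\in S$. This again gives
\eqref{van}.
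\end{proof}

The argument for (B) is unchanged if $|F_\sigma|^\lambda$ is replaced
by $(F_\sigma)_\pm^\lambda$. With the last assertion of Lemma \ref{L1}
it gives \cite[Theorem 3.9]{OT}:

\begin{theorem}
Let $k\ge1$ and suppose that $c_\alpha=0$ for all
$\alpha\in\Delta_{j,k}$. Then $a_{j,p}^\pm(\varphi)=0$ for $p>k$, and
also for $p=k$ if $\lambda_j\notin\ZZ$.
\end{theorem}

\section{Explicit formulas for the deepest poles}\label{sec:4}

It remains to compute one Taylor coefficient of $G_\sigma$.

\begin{proof}[Proof of Theorem \ref{EF}]
By \eqref{main} and Lemma \ref{L2}\,(ii),
\begin{equation}\label{top}
a_{j,n}(\varphi)=\sum_{\sigma\in\Sigma_j^{(n)}}
\frac{\partial_y^\nu G_\sigma(-\lambda_j,0)}{\nu!\,l_1\cdots l_n}.
\end{equation}
Fix $\sigma\in\Sigma_j^{(n)}$. Since the $a^i$ form a basis of $\ZZ^n$,
the map $\pi_\sigma$ is an automorphism of $T$ which preserves
$d^\times u$ and permutes the orthants. Substitute $u=\pi_\sigma(w)$.
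For $u\in\supp\chi$ and $y$ near $0$ we have
\begin{equation}\label{sign}
F_\sigma(y,u)=w^lf_\sigma(yw)\neq0 ,
\end{equation}
so for these $y$ the integral defining $G_\sigma$ is valid for all
$\lambda$. With $h=|f_\sigma|^{-\lambda_j}\,(\varphi\circ\pi_\sigma)$
and $du=\prod|w_i|^{d_i}\,d^\times w$, it becomes
\[
G_\sigma(-\lambda_j,y)=\int_T h(yw)\,
\frac{\chi(\pi_\sigma(w))}{|w^\nu|}\,d^\times w .
\]
Applying $\partial_y^\nu$ at $y=0$ turns $h(yw)$ into
$w^\nu\partial^\nu h(0)$. On the orthant with signs $\e$ we have
$w^\nu/|w^\nu|=\e^\nu$, and $\chi(\pi_\sigma(w))\,d^\times w$ has mass
$1$ there. Hence
\begin{equation}\label{orth}
\partial_y^\nu G_\sigma(-\lambda_j,0)
=\partial^\nu h(0)\sum_{\e\in\{\pm1\}^n}\e^\nu
=\partial^\nu h(0)\prod_{i=1}^n\bigl(1+(-1)^{\nu_i}\bigr).
\end{equation}
Finally, the Taylor series of $\varphi\circ\pi_\sigma$ is
$\sum c_\alpha y^{\nu-\mu(\sigma,\alpha)}$. Multiplying by that of
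$|f_\sigma|^{-\lambda_j}$ and taking the coefficient of $y^\nu$, we get
$\partial^\nu h(0)/\nu!=l_1\cdots l_n\,R_\sigma(\varphi)$.
\end{proof}

For the signed version \cite[Theorem 4.4]{OT} we need one more
notation.

\begin{definition}
For $\sigma\in\Sigma_j^{(n)}$, let $c_\pm(\sigma)$ be the sum of
$\e^\nu$ over those $\e\in\{\pm1\}^n$ with $\pm f_\sigma(0)\e^l>0$. Put
$b_{j,n}^\pm(\varphi)=\sum_{\sigma\in\Sigma_j^{(n)}}
c_\pm(\sigma)R_\sigma(\varphi)$.
\end{definition}

\begin{theorem}
If $\lambda_j\notin\ZZ$, then
$a_{j,n}^\pm(\varphi)=b_{j,n}^\pm(\varphi)$.
\end{theorem}

\begin{proof}
By \eqref{sign}, replacing $|F_\sigma|^\lambda$ by
$(F_\sigma)_\pm^\lambda$ keeps in \eqref{orth} exactly the orthants
with $\pm f_\sigma(0)\e^l>0$. Thus, whether or not $\lambda_j$ is an
integer,
\begin{equation}\label{pm}
\sum_{\sigma\in\Sigma_j^{(n)}}\frac1{\nu!\,l_1\cdots l_n}\,
\partial_y^\nu\int(F_\sigma)_\pm^{-\lambda_j}\psi_\sigma\,du\,
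\Big|_{y=0}=b_{j,n}^\pm(\varphi).
\end{equation}
If $\lambda_j\notin\ZZ$, the left side is $a_{j,n}^\pm(\varphi)$ by
Lemmas \ref{L1} and \ref{L2}\,(ii), as in \eqref{top}.
\end{proof}

\section{Applications to oscillating integrals}\label{sec:5}

Put $\ii=\sqrt{-1}$ and $I_f(\varphi)(t)=\int e^{\ii tf}\varphi\,dx$.
As usual, distant critical points have to be excluded. We assume that
all critical points of $f$ in $\supp\varphi$ lie in $V$. This holds if
the support is small, or if $f$ has no critical point other than $0$.

\begin{theorem}
As $t\to+\infty$ there is an asymptotic expansion
\begin{equation}\label{asy}
I_f(\varphi)(t)\sim\sum_{j\ge1}\sum_{p=1}^n
c_{j,p}(\varphi)\,t^{-\lambda_j}(\log t)^{p-1},
\end{equation}
and the following holds for every $j$.
\par\noindent{\rm(i)} If $k\ge1$ and $c_\alpha=0$ for all
$\alpha\in\Delta_{j,k}$, then $c_{j,p}(\varphi)=0$ for $p\ge k$.
\par\noindent{\rm(ii)} We have
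\begin{equation}
c_{j,n}(\varphi)=\frac{\Gamma(\lambda_j)}{(n-1)!}
\Bigl(e^{\pi\ii\lambda_j/2}\,b_{j,n}^+(\varphi)
+e^{-\pi\ii\lambda_j/2}\,b_{j,n}^-(\varphi)\Bigr).
\end{equation}
\end{theorem}

This contains \cite[Theorems 5.1 and 5.2]{OT}. For integral
$\lambda_j$, assertion (i) is stated there only for $p\ge k+1$.

\begin{proof}
By \eqref{ibp}, an amplitude supported away from the critical points
contributes $O(t^{-N})$ for all $N$. So we may assume
$\varphi\in C_0^\infty(V)$. Again by \eqref{ibp}, for every $m$ and
$s>0$,
\[
E_\sigma(s,y):=\int e^{\ii sF_\sigma}\psi_\sigma\,du
=(\ii s)^{-m}\int e^{\ii sF_\sigma}D^m\psi_\sigma\,du .
\]
Hence all derivatives of the smooth function $E_\sigma$ decrease
rapidly as $s\to+\infty$, uniformly in $y$. Therefore
\[
H_\sigma(\lambda,y)=\int_0^\infty s^{-\lambda-1}E_\sigma\,ds
=\frac1{\lambda^2}\int_0^\infty
s^{-\lambda-1}(s\partial_s)^2E_\sigma\,ds
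\]
is a holomorphic family on $\Re\lambda<0$. Take $\Phi(s)=e^{\ii ts}$ in
\eqref{avg}, integrate in $t$, and substitute $s=ty^l$. For
$-\lambda_1<\Re\lambda<0$ we get, with absolute convergence in $(t,y)$,
\[
M(\lambda):=\int_0^\infty t^{-\lambda-1}I_f(\varphi)(t)\,dt
=\sum_{\sigma\in\Sigma^{(n)}}\int_{[0,1]^n}H_\sigma(\lambda,y)
\prod_{i=1}^n y_i^{l_i\lambda+d_i-1}\,dy .
\]
By \eqref{taylor}, $M$ is meromorphic on $\Re\lambda<0$, with poles of
order at most $n$ at the $-\lambda_j$ only. The same formula and the
second expression for $H_\sigma$ give $M(\lambda)=O(|\lambda|^{-2})$ at
infinity in every closed vertical strip of finite width in this
half-plane. We may thus move the line of integration to the left in
the Mellin inversion formula
$I_f(\varphi)(t)=\frac1{2\pi\ii}\int t^\lambda M(\lambda)\,d\lambda$.
This proves \eqref{asy}, and shows that $(p-1)!\,c_{j,p}(\varphi)$ is
the coefficient of $(\lambda+\lambda_j)^{-p}$ in $M$.

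Under the hypothesis of (i), the argument for condition (B) in Section
\ref{sec:3} gives \eqref{van} for $E_\sigma$, hence for $H_\sigma$. So
(i) follows from Lemma \ref{L2}\,(i) with $e=0$.

For $y$ near $0$ the function $F_\sigma(y,\cdot)$ has no zero on
$\supp\chi$. Letting $\eta\downarrow0$ in
\[
\int_0^\infty s^{\lambda_j-1}e^{-\eta s}E_\sigma\,ds
=\Gamma(\lambda_j)\int(\eta-\ii F_\sigma)^{-\lambda_j}\psi_\sigma\,du,
\]
we obtain for these $y$
\[
H_\sigma(-\lambda_j,y)=\Gamma(\lambda_j)\sum_\pm
e^{\pm\pi\ii\lambda_j/2}\int(F_\sigma)_\pm^{-\lambda_j}\psi_\sigma\,du .
\]
Now (ii) follows from Lemma \ref{L2}\,(ii) and \eqref{pm}.
\end{proof}

\end{document}
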